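\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Ass}{{\mathsf{Ass}}}
\newcommand{\Asshat}{{\widehat{\mathsf{Ass}}}}
\newcommand{\dl}{{\mathrm{dl}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\F}{{\mathcal{F}}}
\newcommand{\term}[1]{\textbf{\textit{#1}}}

\begin{document}

\title{Shortest paths and rational associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Armstrong, Rhoades, and Williams attached two complexes of polygon dissections, called
rational associahedra, to each pair of coprime positive integers $a<b$. Rhoades proved their
conjecture that the larger complex collapses onto the smaller one. We give a short,
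self-contained proof of this theorem. Weight the chord $ij$ of the polygon by the residue of
$a(j-i)$ modulo $b$. A Dyck path realizing a face of the smaller complex can then be read off from
shortest-path distances, and each minimal face outside the smaller complex can be removed using a
single cone vertex.
\end{abstract}

\keywords{associahedron, rational Dyck path, shortest path, flag complex, collapsing}
\maketitle

\section{Introduction}
\label{Introduction}

Let $\PP_{b+1}$ be a regular polygon whose boundary points are labeled $0,1,\dots,b$ in clockwise
order. The noncrossing sets of diagonals of $\PP_{b+1}$ form a simplicial sphere, the
\term{classical associahedron}. When $b=kn+1$, the dissections into $(k+2)$-gons generate a
subcomplex, the \term{generalized associahedron} studied by Tzanaki \cite{Tzanaki}.

Armstrong, Rhoades, and Williams \cite{ARW} extended these constructions to all coprime pairs $a<b$
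in two ways. The complex $\Asshat(a,b)$ consists of all noncrossing sets of diagonals of certain
`admissible' lengths, and so inherits the symmetries of the polygon. Its subcomplex $\Ass(a,b)$ has
one facet for each rational Dyck path and is pure and shellable. The relationship between the two
was conjectured in \cite[Conjecture 4.7]{ARW} and established by Rhoades.

\begin{theorem}
\label{main} (\cite[Theorem 1]{Rhoades})
For all coprime positive integers $a<b$, the complex $\Asshat(a,b)$ collapses onto $\Ass(a,b)$.
\end{theorem}

By \cite[Proposition 4.8]{ARW}, Theorem~\ref{main} implies that $\Ass(a,b)$ and $\Ass(b-a,b)$ are
Alexander dual inside the classical associahedron.

The only earlier proof of Theorem~\ref{main} known to us is that of \cite{Rhoades}; our statement
numbers and comparisons refer to the arXiv version of that paper. It first shows that $\Ass(a,b)$ is
flag, using an inductive surgery on Dyck paths, a path building algorithm, and a pigeonhole count of
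lasers. Three geometric lemmas then describe the edges of $\Asshat(a,b)$ which are missing from
$\Ass(a,b)$. Finally these edges are removed one at a time, in general after a further sequence of
preparatory collapses.

The purpose of this paper is to give a simpler proof. For $0\le i<j\le b$, define the \term{weight}
of the chord $ij$ by
\begin{equation}
\label{weight}
w(ij) := a(j-i) \bmod b \ \in \{0,1,\dots,b-1\}.
\end{equation}
We will see that the admissible diagonals are the chords with $0<w(ij)<a$. An \term{obstruction} is a
pair $\{ik,jk\}$ of admissible diagonals such that
\begin{equation*}
i<j<k \quad\text{and}\quad w(ik)>w(jk).
\end{equation*}

\begin{proposition}
\label{flag}
The faces of $\Ass(a,b)$ are exactly the faces of $\Asshat(a,b)$ which contain no obstruction. In
particular, $\Ass(a,b)$ is flag.
\end{proposition}

The statement of Proposition~\ref{flag} is not new. Flagness and the shape of the missing edges are
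\cite[Proposition 3 and Lemma 14]{Rhoades}. An inequality equivalent to $w(ik)>w(jk)$ is used by
Bodnar and Rhoades \cite[proof of Proposition 3.3]{BR}, who attribute it to \cite{Rhoades}. We also
take from \cite{Rhoades} the plan of deleting the obstructions $\{ik,jk\}$ in decreasing order of
$k$, with the third side $ij$ of the triangle as a cone vertex.

There are two simplifications. The main one is the proof of Proposition~\ref{flag}. Given a face $F$
with no obstruction, we write down a Dyck path realizing it in one step: its height above the line
$y=\frac{a}{b}x$ in column $i$ is, up to scale, the least weight of a route from $i$ to $b$ along the
diagonals of $F$ and the sides of the polygon. This replaces the surgery, the algorithm, the count,
and the three geometric lemmas. The second is to delete narrow obstructions before wide ones, after
which no preparatory collapses are needed. We use nothing from the literature beyond the definitions
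of the two complexes.

\textbf{Section~\ref{Background}} recalls collapses and cone vertices.
\textbf{Section~\ref{Rational}} defines the two complexes and restates their definitions in terms of
weights. Proposition~\ref{flag} is proved in \textbf{Section~\ref{Flag}} and Theorem~\ref{main} in
\textbf{Section~\ref{Collapsing}}. \textbf{Section~\ref{Closing}} contains some remarks.

\section{Background on simplicial complexes}
\label{Background}

A \term{simplicial complex} $\Delta$ is a family of subsets of a finite ground set, called
\term{faces}, which is closed under taking subsets. It is \term{flag} if its minimal nonfaces all have
two elements. If a face $F$ is properly contained in exactly one face $G$, then removing both $F$ and
$G$ is an \term{elementary collapse}. We say that $\Delta$ \term{collapses onto} any subcomplex which
can be reached by a sequence of elementary collapses.

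For a nonempty face $e$ of $\Delta$, the \term{deletion} $\dl_\Delta(e)$ consists of the faces which
do not contain $e$. An element $c\notin e$ is a \term{cone vertex} for $e$ if $F\cup\{c\}\in\Delta$
whenever $e\subseteq F\in\Delta$. The following standard fact also appears as
\cite[Lemma 4]{Rhoades}.

\begin{lemma}
\label{cone}
If $e$ has a cone vertex $c$ in $\Delta$, then $\Delta$ collapses onto $\dl_\Delta(e)$.
\end{lemma}

\begin{proof}
The faces containing $e$ fall into pairs $(F,F\cup\{c\})$ with $c\notin F$. Remove these pairs in
weakly decreasing order of $|F|$. When we reach $F$, any face $G\supsetneq F$ other than
$F\cup\{c\}$ has already been removed, since $|G-\{c\}|>|F|$. So each removal is an elementary
collapse.
\end{proof}

\section{Rational associahedra}
\label{Rational}

Fix coprime positive integers $a<b$. All congruences below are modulo $b$. A \term{chord} of
$\PP_{b+1}$ is a pair $ij$ with $0\le i<j\le b$. The \term{sides} are the chords $i(i+1)$, which have
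weight $a$, and the chord $0b$, which has weight $0$. The other chords are \term{diagonals}. Two
chords \term{cross} if they can be written as $ik$ and $jm$ with $i<j<k<m$.

A diagonal $ij$ has $j-i-1$ boundary points on one side and $b-(j-i)$ on the other. It is
\term{admissible} if both numbers belong to
\begin{equation*}
S(a,b):=\{\lfloor hb/a\rfloor \,:\, h=1,2,\dots,a-1\}.
\end{equation*}

A \term{Dyck path} is a lattice path $D$ from $(0,0)$ to $(b,a)$, with unit north steps $N$ and east
steps $E$, which never goes below the line $y=\frac{a}{b}x$. We call the line $x=i$ \term{column $i$}.
Let $P\neq(0,0)$ be the bottom of a north step of $D$, say in column $i$. The \term{laser} from $P$
travels northeast with slope $\frac{a}{b}$ until it first meets $D$ again, which happens in the
interior of an east step. If that step ends in column $k$, we put $d(P):=ik$. Let $\F(D)$ be the set
of all these chords $d(P)$.

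\begin{defn} \cite{ARW}
The faces of $\Asshat(a,b)$ are the sets of pairwise noncrossing admissible diagonals. The faces of
$\Ass(a,b)$ are the subsets of the sets $\F(D)$, where $D$ ranges over all Dyck paths.
\end{defn}

The two lemmas of this section express these definitions in terms of the weights \eqref{weight}.

\begin{lemma}
\label{admissible}
A chord $ij$ is an admissible diagonal if and only if $0<w(ij)<a$.
\end{lemma}

\begin{proof}
Sides satisfy neither condition, so let $ij$ be a diagonal and put $n=j-i$. For $0<h<a$ the number
$hb/a$ is not an integer, so $\lfloor hb/a\rfloor+\lfloor (a-h)b/a\rfloor=b-1$. Thus
$n-1\in S(a,b)$ if and only if $b-n\in S(a,b)$. It follows that $ij$ is admissible if and only if
$n-1<hb/a<n$ for some integer $h$; the bounds $0<h<a$ are automatic because $1<n<b$. These
inequalities say that $0<an-bh<a$.
\end{proof}

As is customary for rational Dyck paths (see for instance \cite{ALW}), we give the point $(x,y)$ the
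\term{level} $by-ax$. A north step raises the level by $b$, an east step lowers it by $a$, and the
level is constant along a laser. For a Dyck path $D$, let $v_i$ be the level of the lowest point of
$D$ in column $i$. For $i<b$, the lattice points of $D$ in column $i$ have levels
$v_i,\,v_i+b,\,\dots,\,v_{i+1}+a$, and all but the last are bottoms of north steps. The
\term{level sequence} $(v_0,\dots,v_b)$ therefore satisfies
\begin{equation}
\label{levels}
v_0=v_b=0,\qquad v_i\ge 0,\qquad v_i\equiv -ai,\qquad v_i\le v_{i+1}+a \qquad (0\le i<b).
\end{equation}
Conversely, every integer sequence satisfying \eqref{levels} is the level sequence of a Dyck path.
Indeed, the numbers $y_i=(v_i+ai)/b$ are integers which increase weakly from $0$ to $a$, and the
required path is $N^{y_1-y_0}E\,N^{y_2-y_1}E\cdots N^{y_b-y_{b-1}}E$.

\begin{lemma}
\label{laser}
Let $D$ be a Dyck path with level sequence $(v_0,\dots,v_b)$. Then $\F(D)$ is the set of admissible
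diagonals $ik$ such that
\begin{equation}
\label{test}
v_i\ \le\ v_k+w(ik)\ <\ v_j \qquad\text{for all $j$ with $i<j<k$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $P\ne(0,0)$ be the bottom of a north step in column $i$, and let $t\ge v_i$ be its level. By
coprimality, no other lattice point of $D$ has level $t$. The path rises above level $t$ on leaving
$P$, and the laser ends where the path first comes back down to level $t$. The path descends only
along east steps, and the east step ending in column $j$ descends from $v_j+a$ to $v_j$. Hence
\begin{equation}
\label{first}
d(P)=ik, \quad\text{where $k>i$ is the least index with $v_k\le t$.}
\end{equation}
For this $k$ we have $0<t-v_k<a$ and $t-v_k\equiv a(k-i)$, so $t-v_k=w(ik)$. Thus $ik$ is an
admissible diagonal by Lemma~\ref{admissible}, and it satisfies \eqref{test}.

Conversely, let $ik$ be an admissible diagonal satisfying \eqref{test}, and put $t=v_k+w(ik)>0$. Then
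$t\equiv -ai$ and $v_i\le t<v_{i+1}$, so $t$ is the level of the bottom $P\neq(0,0)$ of a north step
in column $i$. By \eqref{test} and \eqref{first}, we have $d(P)=ik$.
\end{proof}

\section{Flag complexes and obstructions}
\label{Flag}

The last inequality in \eqref{levels} and the first in \eqref{test} both have the form
$v_i\le v_k+w(ik)$, with $ik$ a side in one case and a diagonal in the other. Solving such
difference constraints by shortest-path distances is a classical device
\cite[Section 24.4]{CLRS}. The point of the next proof is that, in the absence of obstructions, the
distances satisfy the strict inequalities in \eqref{test} as well.

\begin{proof}[Proof of Proposition~\ref{flag}]
Let $D$ be a Dyck path. By Lemma~\ref{laser}, the set $\F(D)$ consists of admissible diagonals. If it
contained $ik$ and $jm$ with $i<j<k<m$, then \eqref{test} would give both $v_k<v_j$ and $v_j<v_k$. So
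$\F(D)$ is a face of $\Asshat(a,b)$. If it contains $ik$ and $jk$ with $i<j$, then \eqref{test} gives
\begin{equation*}
v_k+w(ik)<v_j\le v_k+w(jk).
\end{equation*}
So $\F(D)$ contains no obstruction.

Conversely, let $F$ be a face of $\Asshat(a,b)$ containing no obstruction. Form a directed graph on
$\{0,1,\dots,b\}$ whose arcs are the diagonals in $F$ and all the sides of $\PP_{b+1}$, each directed
toward its larger endpoint. Define
\begin{equation*}
v_i:=\text{the least total weight of a directed route from $i$ to $b$.}
\end{equation*}
Every route from $i$ to $b$ has nonnegative weight congruent to $a(b-i)\equiv -ai$. We have $v_b=0$,
and the side $0b$ gives $v_0=0$. Moreover $v_i\le v_k+w(ik)$ for every arc $ik$. Thus \eqref{levels}
holds, so that $(v_0,\dots,v_b)$ is the level sequence of a Dyck path $D$, and every $ik\in F$
satisfies the first inequality in \eqref{test}.

For the second inequality, let $ik\in F$ and $i<j<k$, and take a route of least weight from $j$ to
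$b$. No arc crosses $ik$, so this route cannot jump over $k$. It therefore uses an arc $pk$ with
$i<p<k$. We claim that $w(pk)>w(ik)$. If $pk$ is a side, this holds because $w(pk)=a$. If $pk\in F$,
it holds because $\{ik,pk\}$ is not an obstruction and $w(ik)-w(pk)\equiv a(p-i)\not\equiv0$. Hence
\begin{equation*}
v_j\ \ge\ w(pk)+v_k\ >\ w(ik)+v_k.
\end{equation*}
Lemma~\ref{laser} now shows that $F\subseteq\F(D)$, so $F$ is a face of $\Ass(a,b)$.

The minimal nonfaces of $\Ass(a,b)$, on the ground set of admissible diagonals, are therefore the
crossing pairs and the obstructions. So $\Ass(a,b)$ is flag.
\end{proof}

\begin{example}
\label{pathexample}
Let $(a,b)=(5,8)$. The weights are
\begin{equation*}
\begin{array}{c|cccccccc}
j-i   & 1&2&3&4&5&6&7&8\\ \hline
w(ij) & 5&2&7&4&1&6&3&0
\end{array}
\end{equation*}
so $ij$ is admissible when $j-i\in\{2,4,5,7\}$. The face $F=\{16,46\}$ contains no obstruction, since
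$w(16)=1<2=w(46)$. The distances to the point $8$ are
\begin{equation*}
(v_0,\dots,v_8)=(0,11,22,17,12,15,10,5,0).
\end{equation*}
This is the level sequence of $D=N^2EN^2E^3NE^4$, and $\F(D)=\{07,13,16,46\}$ contains $F$.
\end{example}

\section{Collapsing}
\label{Collapsing}

For an obstruction $\{ik,jk\}$ with $i<j<k$, call $k$ its \term{apex} and $j-i$ its \term{width}.

\begin{proof}[Proof of Theorem~\ref{main}]
List the obstructions as $e_1,\dots,e_M$ in order of decreasing apex and, for a fixed apex, in order
of increasing width. Break ties arbitrarily. Let $\Delta_r$ consist of the faces of $\Asshat(a,b)$
which contain none of $e_1,\dots,e_r$. Then $\Delta_0=\Asshat(a,b)$, and $\Delta_M=\Ass(a,b)$ by
Proposition~\ref{flag}. Fix $1\le r\le M$ and write $e_r=\{ik,jk\}$ with $i<j<k$. This is a face of
$\Delta_{r-1}$ whose deletion is $\Delta_r$. By Lemma~\ref{cone}, it suffices to show that $ij$ is a
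cone vertex for $e_r$ in $\Delta_{r-1}$. So let $e_r\subseteq F\in\Delta_{r-1}$. There are three
things to check.

\emph{The chord $ij$ is an admissible diagonal.} The difference $w(ik)-w(jk)$ lies strictly between
$0$ and $a$ and is congruent to $a(j-i)$. It therefore equals $w(ij)$, and Lemma~\ref{admissible}
applies.

\emph{No diagonal of $F$ crosses $ij$.} Such a diagonal has an endpoint $s$ with $i<s<j$. Since it
crosses neither $ik$ nor $jk$, its other endpoint is $k$. As $w(ik)>w(jk)$, we have $w(ik)>w(sk)$ or
$w(sk)>w(jk)$. So $F$ contains an obstruction with apex $k$ which is narrower than $e_r$. This
obstruction precedes $e_r$, contrary to $F\in\Delta_{r-1}$.

\emph{The diagonal $ij$ lies in none of $e_1,\dots,e_{r-1}$.} An obstruction containing $ij$ has apex
$j<k$, and so comes after $e_r$.

Together these show that $F\cup\{ij\}\in\Delta_{r-1}$, as required.
\end{proof}

\begin{example}
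\label{collapseexample}
For $(a,b)=(5,8)$ there are nine obstructions, which may be deleted in the order
\begin{gather*}
\{18,38\},\ \{48,68\},\ \{18,68\},\quad \{07,27\},\ \{37,57\},\ \{07,57\},\\
\{26,46\},\quad \{15,35\},\quad \{04,24\}.
\end{gather*}
The successive cone vertices are $13,46,16,02,35,05,24,13,02$. In \cite[Example 21]{Rhoades}, the
deletion of $\{18,68\}$ requires a preparatory collapse because $38$ crosses $16$. Here the narrower
obstruction $\{18,38\}$ is already gone at that stage, so no remaining face contains both $18$ and
$38$.
\end{example}

\section{Closing remarks}
\label{Closing}

Rhoades \cite[Section 7]{Rhoades} suggested proving Theorem~\ref{main} by exhibiting a Morse
matching, in the sense of Forman's theory \cite{Forman}, on $\Asshat(a,b)-\Ass(a,b)$. The pairs
removed in our proof follow a single rule: if $\{ik,jk\}$ is the first obstruction on the list which
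is contained in $F$, then $F$ is matched with the face obtained by adding or removing $ij$. This
perfect matching is acyclic because it comes from a sequence of elementary collapses.

Every intermediate complex $\Delta_r$ is flag, and it is obtained from $\Delta_{r-1}$ by deleting one
edge whose link is a cone. The proof thus shows that $\Ass(a,b)$ can be reached from $\Asshat(a,b)$
using only \term{edge collapses} in the sense of Boissonnat and Pritam \cite{BP}.

Finally, we compare our obstructions with the criterion in \cite{BR}. For an admissible diagonal
$ik$, the integer $h$ in the proof of Lemma~\ref{admissible} is $\lceil (k-1-i)\frac{a}{b}\rceil$,
and $w(ik)=a(k-i)-bh$. For admissible diagonals $ik$ and $jk$ with $i<j$, the condition
$w(ik)>w(jk)$ therefore reads
\begin{equation*}
\left\lceil (k-1-i)\frac{a}{b}\right\rceil-\left\lceil (k-1-j)\frac{a}{b}\right\rceil<(j-i)\frac{a}{b}.
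\end{equation*}
This is the inequality in \cite[proof of Proposition 3.3]{BR}, where a laser is indexed by the left
end $k-1$ of the east step that it hits.

\end{document}
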